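\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\OS}{OS}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}

\title{Intersection Theory on Coxeter Varieties\\ and Tropical Tits Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Deligne--Lusztig variety of a Coxeter element is a sch\"on subvariety of a torus, and that its tropicalization is the cone over the Tits building. In every Lie type, the rational Minkowski weights on the building form the principal series part of the Chow ring of the compactified variety. Over a universal domain and for an almost simple group, they form the whole Chow ring exactly in types $A_n$ and ${}^2D_{n+1}$. The second family gives varieties of general type, in every dimension $n\geq 2$, whose rational intersection theory is tropical for every choice of unimodular fan.
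\end{abstract}

\section{Introduction}

Gross proved in \cite{Gr15} that tropical geometry computes the intersection theory of a linear subvariety $Z$ of a torus. If $\Sigma$ is any unimodular fan supported on $\Trop(Z)$, then the closure $Y_\Sigma$ of $Z$ in the toric variety $X_\Sigma$ has the ring $M^*(\Sigma)$ of Minkowski weights as its Chow ring. This extends the theorem of Fulton and Sturmfels \cite{FS97} on complete toric varieties. For every sch\"on subvariety $Z$ there are maps
\begin{equation}\label{eq:maps}
A^*(X_\Sigma)\xrightarrow{\ \iota^*\ }A^*(Y_\Sigma)\xrightarrow{\ \cI\ }M^*(\Sigma),
\end{equation}
where $\iota$ is the inclusion and $\cI$ records the degrees of a class on the boundary strata. One would like to know how far from linear $Z$ can be when these maps are isomorphisms for all $\Sigma$. We show that, with rational coefficients, $Y_\Sigma$ can be of general type.

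The examples come from a version of Gross's theorem that holds in every Lie type. Let $G$ be a simply connected semisimple group over $\Fq$, and let $K\supseteq\Fq$ be an algebraically closed field. A \emph{Coxeter variety} of $G$ is the Deligne--Lusztig variety over $K$ of a Coxeter element \cite{DL76,Lu76}. For $\mathrm{SL}_{n+1}$ and the standard Coxeter element this is a linear variety, the complement of all $\Fq$-hyperplanes in $\mathbb P^n$. The \emph{principal series part} of a representation of $G(\Fq)$ is the subrepresentation generated by the vectors fixed by a Borel subgroup. Chow groups and Minkowski weights have rational coefficients unless we say otherwise.

\begin{thm}\label{thm:main}
Let $Z$ be a Coxeter variety of $G$, of dimension $n$.
\begin{enumerate}
\item[(i)] $Z$ is a closed sch\"on subvariety of its intrinsic torus. Its tropicalization is a unimodular fan $\Sigma_0$ with all weights $1$, whose cones are the simplices of the Tits building of $G(\Fq)$. The variety $Y_{\Sigma_0}$ is the closure of $Z$ in the flag variety.
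\item[(ii)] For every unimodular fan $\Sigma$ supported on $\Trop(Z)$, the composite \eqref{eq:maps} is bijective. For $\Sigma=\Sigma_0$, the image of $\iota^*$ is the principal series part of $A^*(Y_{\Sigma_0})$.
\item[(iii)] Let $G$ be absolutely almost simple. If $G$ has type $A_n$ or ${}^2D_{n+1}$, where ${}^2D_3={}^2A_3$, then both maps in \eqref{eq:maps} are isomorphisms for every such $\Sigma$. If $G$ has any other type and $K$ has infinite transcendence degree over $\Fq$, then they are isomorphisms for no such $\Sigma$.
\end{enumerate}
\end{thm}

Part (ii) also gives an intersection product on the tropical cycles in the building, for which $\cI$ is multiplicative on the image of $\iota^*$ (Corollary \ref{cor:product}). The orthogonal groups in part (iii) give the following consequence.

\begin{cor}\label{cor:generaltype}
Over every algebraically closed field of positive characteristic and for every $n\geq2$, there is an $n$-dimensional subvariety $Z$ of a torus with the following property. For every unimodular fan $\Sigma$ supported on $\Trop(Z)$, the variety $Y_\Sigma$ is smooth, complete and of general type, and the maps \eqref{eq:maps} are ring isomorphisms.
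\end{cor}

Rational coefficients cannot be replaced by integral ones in these examples (Remark \ref{rem:hermitian}). The construction needs positive characteristic. It does not decide whether Corollary \ref{cor:generaltype} has an analogue over $\mathbb C$.

The closest earlier work is that of Schock \cite{Sch}, who extended Gross's theorem to quasilinear varieties, and that of Aksnes, Amini, Piquerez and Shaw \cite{AAPS}, who studied the corresponding question for the cohomology of complex varieties. The examples we know from these papers are rational. On the Deligne--Lusztig side, everything below rests on Lusztig's description of a Coxeter variety as a Galois cover of a torus \cite{Lu76}. Algebraic cycles on Deligne--Lusztig varieties were studied by Orlik for general linear groups \cite{Or18}. The orthogonal varieties are the moduli spaces of characteristic subspaces introduced by Ogus \cite{Og79}, and Li and Zhang showed that special subvarieties span their Tate classes \cite{LZ22}. What we add is the toric embedding and the determination of all relations among the boundary strata modulo rational equivalence, in all types and for all fans.

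Section \ref{sec:prelim} collects the facts we need on Minkowski weights and Coxeter varieties. It ends with a lemma on varieties whose strata become tori after division by a finite group. The lemma is an equivariant form of Totaro's argument for linear schemes \cite{To14}. In Section \ref{sec:main} we first use the Steinberg module to construct the fan and the embedding. We then apply the lemma to a Sylow subgroup of $G(\Fq)$, whose invariants detect all relations among strata. Finally we determine when the strata span the Chow groups, and we compute the canonical class in the orthogonal case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minkowski weights and sch\"on compactifications}\label{sub:schoen}

Let $T$ be a torus over $K$ with character lattice $M$ and dual lattice $N$. Let $\Sigma$ be a unimodular fan in $N_{\mathbb R}$ of pure dimension $n$. For a cone $\sigma$ we write $O(\sigma)$ for its orbit, $V(\sigma)$ for the orbit closure, and $M(\sigma)=M\cap\sigma^\perp$. By \cite[Thm.~1]{FMSS95}, the space $A^k(X_\Sigma)$ has generators $[V(\sigma)]$ with $\dim\sigma=k$ and relations
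\begin{equation}\label{eq:rel}
\sum_{\sigma\supset\tau}\langle m,u_{\sigma,\tau}\rangle[V(\sigma)]=0,\qquad \dim\tau=k-1,\quad m\in M(\tau).
\end{equation}
Here $u_{\sigma,\tau}$ is the primitive generator of the ray of $\sigma$ that is not in $\tau$. The space $M^k(\Sigma)$ of \emph{Minkowski weights} of codimension $k$ is the dual of $A^{n-k}(X_\Sigma)$. Its elements are the balanced functions on the cones of dimension $n-k$.

Let $Z\subseteq T$ be a closed subvariety, with closure $Y_\Sigma$ in $X_\Sigma$. We call $\Sigma$ \emph{sch\"on} for $Z$ if $Y_\Sigma$ is complete and the multiplication $T\times Y_\Sigma\to X_\Sigma$ is smooth and surjective. As $\Sigma$ is unimodular, this says that $Y_\Sigma$ is smooth and complete, meets every orbit, and is transverse to every orbit. The variety $Z$ is \emph{sch\"on} if it has a sch\"on fan. In that case we have the following facts.
\begin{itemize}
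\item The sch\"on fans are exactly the fans supported on $\Trop(Z)$ \cite[Prop.~2.5]{Te07}, \cite[Thm.~1.5]{LQ11}.
\item The weight of $\Trop(Z)$ on a maximal cone $\sigma$ is the number of points of $Y_\Sigma\cap O(\sigma)$ \cite{ST08}.
\item If $\pi\colon X_{\Sigma'}\to X_\Sigma$ is given by a refinement, then $Y_{\Sigma'}=\pi^{-1}(Y_\Sigma)$ as schemes \cite[Prop.~2.5]{Te07}.
\end{itemize}
If $\Sigma'$ is also unimodular, the inclusions $\iota$ of $Y_\Sigma$ and $\iota'$ of $Y_{\Sigma'}$ are regular embeddings of the same codimension. Hence \cite[Thm.~6.2]{Fu98} gives
\begin{equation}\label{eq:basechange}
\pi_*\iota'^*=\iota^*\pi_*.
\end{equation}
The second map in \eqref{eq:maps} is defined by $\cI(\alpha)(\eta)=\deg(\alpha\cdot\iota^*\eta)$, for $\alpha\in A^k(Y_\Sigma)$ and $\eta\in A^{n-k}(X_\Sigma)$.

\subsection{Coxeter varieties}

Let $p$ be the characteristic of $K$. We regard $G$ as a group over $K$ with Frobenius endomorphism $F$, and put $\Gamma=G^F$. A subgroup is called \emph{rational} if it is $F$-stable. The rational parabolic subgroups, ordered by reverse inclusion, are the simplices of the Tits building. Its chambers are the rational Borel subgroups. We write $\cB$ for the variety of Borel subgroups, $\cB_P$ for the subvariety of those contained in a parabolic subgroup $P$, and $\Omega_C\subset\cB$ for the open orbit of a Borel subgroup $C$.

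Fix opposite chambers $B$ and $B^-$, and identify $\cB$ with $G/B$. Let $U^-$ be the unipotent radical of $B^-$. Then $\sU=(U^-)^F$ is a Sylow $p$-subgroup of $\Gamma$. Choose one root $\alpha_i$ from each $F$-orbit of simple roots, with $i\in I=\{1,\dots,n\}$, and let $s_i$ be its reflection. For $J\subseteq I$, let $w_J$ be the product of the $s_j$ with $j\in J$, in increasing order. Put
\[
Z(w_J)=\{gB\mid g^{-1}F(g)\in Bw_JB\}.
\]
The element $w_I$ is a Coxeter element, and $Z=Z(w_I)$ is a \emph{Coxeter variety}. Its closure in $\cB$ is $Y_0=\coprod_JZ(w_J)$. These definitions depend only on the flag variety, so they also apply to reductive groups. A rational parabolic subgroup has \emph{type} $J$ if the simple roots of its Levi quotient are the orbits of the $\alpha_j$ with $j\in J$.

We use the following results of Lusztig \cite[\S\S1, 2, 4]{Lu76}. For (C3) see also the proof of \cite[Thm.~1.6]{DL76}.
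\begin{enumerate}
\item[(C1)] $Z$ is irreducible and is contained in $\Omega_C$ for every chamber $C$.
\item[(C2)] The connected components of $Z(w_J)$ are the varieties $Z_P=Z(w_J)\cap\cB_P$, where $P$ is a rational parabolic subgroup of type $J$. Each $Z_P$ is a Coxeter variety of $P/R_uP$.
\item[(C3)] There is a bijective morphism from any Coxeter variety of $G$ to any other.
\end{enumerate}
By (C2), the closure $\overline{Z_P}$ is the union of the $Z_Q$ with $Q\subseteq P$.

For the converse in Theorem \ref{thm:main}(iii) we also need \cite[Thm.~6.1 and (7.3)]{Lu76}.
\begin{enumerate}
\item[(C4)] Let $G$ be absolutely almost simple, let $\delta$ be the order of $F$ on its Dynkin diagram, and let $\ell\ne p$. Then $F^\delta$ has exactly $h_0$ distinct eigenvalues on $H_c^*(Z,\overline\Q_\ell)$, where $h_0$ is as follows.
\end{enumerate}
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccccc}
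&A_m&B_m,C_m&D_m&E_6&E_7&E_8&F_4&G_2&{}^2A_{2m}&{}^2A_{2m-1}&{}^2D_{m+1}&{}^3D_4&{}^2E_6\\ \hline
n&m&m&m&6&7&8&4&2&m&m&m&2&4\\
h_0&m+1&2m&2m-2&12&18&30&12&6&2m+1&2m-1&m+1&4&9
\end{array}
\]}

Finally we recall the Steinberg module \cite{St63}, \cite[II.3.18, II.8.5]{Ja03}.
\begin{enumerate}
\item[(St)] The line bundle $\mathcal L$ on $\cB$ of weight $(q-1)\rho$ is very ample, and $H^0(\cB,\mathcal L)$ is an irreducible $K\Gamma$-module.
\end{enumerate}
For each chamber $C$ choose an eigenvector $f_C\in H^0(\cB,\mathcal L)$ of $C$. Since the weight is regular, $f_C$ is nonzero exactly on $\Omega_C$. The span of the $f_C$ is $\Gamma$-stable, so it is the whole space by (St). Therefore the sets $\Omega_C$ cover $\cB$. For fixed $C$, the functions $f_{C'}/f_C$ define a closed embedding of $\Omega_C$ in an affine space.

\subsection{Stratifications by covers of tori}

By a stratification of a variety $Y$ we mean a finite partition into smooth irreducible locally closed subvarieties, such that the closure of each is a union of strata. A finite group acts \emph{essentially freely} on a variety if its quotient by the kernel of the action acts freely. For the trivial group, the next lemma is essentially contained in \cite{To14}.

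\begin{lem}\label{lem:strat}
Let a finite group $H$ act on a smooth complete variety $Y$ and permute the strata of a stratification. Suppose that the stabilizer of each stratum $S$ acts essentially freely on $S$, with quotient isomorphic to a torus.
\begin{enumerate}
\item[(a)] Every class in $A_k(Y)^H$ is a linear combination of the $[\overline S]$ with $\dim S=k$.
\item[(b)] Suppose that an $H$-invariant cycle $\sum c_S[\overline S]$ of dimension $k$ vanishes in $A_k(Y)$. Then it is a rational linear combination of divisors $\divv(g)$ on varieties $\overline{S'}$, where $S'$ is a stratum of dimension $k+1$ and $g\in\mathcal O(S')^*$.
\item[(c)] If $\alpha\in A^*(Y)^H$ and $\deg(\alpha\cdot[\overline S])=0$ for all strata $S$, then $\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Bloch's higher Chow groups \cite{Bl86}, with rational coefficients. The group $\CH^c(\Gm^d,j)$ is a direct sum of groups $\CH^{c-i}(K,j-i)$, so it vanishes for $c>j$. For a finite \'etale Galois cover, pull-back identifies the higher Chow groups of the base with the invariants in those of the cover.

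Let $Y_d$ be the union of the strata of dimension at most $d$, and put $S_d=Y_d\setminus Y_{d-1}$. The components of $S_d$ are the strata of dimension $d$. By the preceding paragraph,
\[
\CH_k(S_d,j)^H=0\qquad\text{for }d>k+j.
\]
The localization sequence \cite{Le01}
\[
\CH_k(S_d,1)\to A_k(Y_{d-1})\to A_k(Y_d)\to A_k(S_d)\to0
\]
stays exact on $H$-invariants. So $A_k(Y_{d-1})^H\to A_k(Y_d)^H$ is surjective for $d>k$ and bijective for $d>k+1$. The space $A_k(Y_k)$ has the closures of the $k$-dimensional strata as a basis. For $d=k+1$, the first term of the sequence is $\mathcal O(S_{k+1})^*\otimes\Q$, and it is mapped to $A_k(Y_k)$ by taking divisors. This proves (a) and (b).

The product stratification of $Y\times Y$ satisfies the hypotheses for the group $H\times H$. Let $e$ be the average of the graphs of the elements of $H$. This cycle is invariant under $H\times H$. By (a), its class is of the form $\sum c_{S,S'}[\overline S\times\overline{S'}]$. As a correspondence, $e$ acts as the identity on $A^*(Y)^H$. Hence
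\[
\alpha=\sum c_{S,S'}\deg(\alpha\cdot[\overline S])\,[\overline{S'}]
\]
for every invariant class $\alpha$, which proves (c).
\end{proof}

\section{Coxeter Varieties as Subvarieties of Tori}\label{sec:main}

\subsection{The stratification of $Y_0$}

We begin with Lusztig's chart \cite[\S2]{Lu76}, extended over the boundary. Let $x_i\colon\mathbb A^1\to U^-$ parametrize the root subgroup of $-\alpha_i$, and identify $\Omega_{B^-}$ with $U^-$.

\begin{lem}\label{lem:chart}
The equation $u^{-1}F(u)=x_1(a_1)\cdots x_n(a_n)$ defines a morphism
\[
a=(a_1,\dots,a_n)\colon Y_0\cap\Omega_{B^-}\to\mathbb A^n,
\]
which is an \'etale $\sU$-torsor. A point lies in $Z(w_J)$ exactly when $J=\{j\mid a_j\neq0\}$. In particular, $Z=a^{-1}(\Gm^n)$.
\end{lem}

\begin{proof}
The product of the $x_i$ embeds $\mathbb A^n$ as a closed subvariety of $U^-$. For $t\ne0$ we have $x_i(t)\in Bs_iB$, and the $s_i$ are distinct. So $x_1(a_1)\cdots x_n(a_n)$ lies in $Bw_JB$ with $J=\{j\mid a_j\ne0\}$. The intersection $U^-\cap\overline{Bw_IB}$ is an open subset of a Schubert variety of dimension $n$. It is therefore irreducible of dimension $n$, and equals this copy of $\mathbb A^n$. Now pull back the Lang map $u\mapsto u^{-1}F(u)$, which is an \'etale $\sU$-torsor over $U^-$. The last assertion follows from (C1).
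\end{proof}

The $\Gamma$-translates of this chart cover $Y_0$. Thus $Y_0$ is smooth, and $Y_0\setminus Z$ is a simple normal crossings divisor. Its components $D_v$ are indexed by the vertices $v$ of the building. A set of components has nonempty intersection exactly when its vertices form a simplex $P$, and the intersection is then $\overline{Z_P}$.

\begin{lem}\label{lem:position}
Let $P$ be a rational parabolic subgroup and $C$ a chamber.
\begin{enumerate}
\item[(a)] If $\cB_P$ meets $\Omega_C$, then $Z_P\subseteq\Omega_C$.
\item[(b)] Let $C^{\mathrm{op}}$ be opposite to $C$ with respect to a maximal torus contained in $C\cap P$. Then $\cB_P$ meets $\Omega_C$ if and only if $C^{\mathrm{op}}\subseteq P$.
\item[(c)] The group $(R_uC)^F\cap P$ acts essentially freely on $Z_P$, and the quotient is a torus.
\end{enumerate}
\end{lem}

\begin{proof}
The image $\overline C$ of $C\cap P$ in $P/R_uP$ is a rational Borel subgroup. By (C1) and (C2), $Z_P$ lies in the dense orbit of $C\cap P$ on $\cB_P$. The open set $\Omega_C\cap\cB_P$ is stable under $C\cap P$, so it contains this orbit if it is nonempty. This proves (a).

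The torus in (b) has a one-parameter subgroup that contracts $\Omega_C$ to the point $C^{\mathrm{op}}$. It also preserves the closed set $\cB_P$. This proves (b).

The group $R_uC\cap P$ maps onto $R_u\overline C$. The kernel $R_uC\cap R_uP$ is connected, so by Lang's theorem the map is also onto on $F$-fixed points. Now (c) follows from Lemma \ref{lem:chart}, applied to $P/R_uP$.
\end{proof}

Let $M=\mathcal O(Z)^*/K^*$. Taking divisors on $Y_0$ shows that $M$ is a lattice. Choose a splitting $m\mapsto\chi^m$ of $\mathcal O(Z)^*\to M$. It defines a morphism from $Z$ to its \emph{intrinsic torus} $T=\operatorname{Spec}K[M]$. For a vertex $v$, define $u_v\in N$ by
\[
\langle m,u_v\rangle=\ord_{D_v}(\chi^m).
\]
For a simplex $P$, let $\sigma_P$ be the cone spanned by the $u_v$ for the vertices $v$ of $P$.

\begin{prop}\label{prop:fan}
The cones $\sigma_P$ form a unimodular fan $\Sigma_0$, whose poset of cones is the Tits building. The morphism $Z\to T$ extends to a closed embedding $Y_0\to X_{\Sigma_0}$, which is transverse to the orbits and satisfies $Y_0\cap O(\sigma_P)=Z_P$.
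\end{prop}

\begin{proof}
The functions $a_1,\dots,a_n$ are units on $Z$. They are local equations of the $n$ boundary divisors through the point $B$. Hence the vectors $u_v$ for the vertices of $B$ are part of a basis of $N$. Since $\Gamma$ is transitive on chambers, all cones $\sigma_P$ are unimodular.

Let $C_1$ and $C_2$ be chambers. Choose a rational maximal torus in $C_1\cap C_2$, and let $C_i^{\mathrm{op}}$ be the opposite chambers with respect to it. By (C1), the function $g=f_{C_2^{\mathrm{op}}}/f_{C_1^{\mathrm{op}}}$ is a unit on $Z$. Let $v$ be a vertex of $C_1$ or $C_2$. By Lemma \ref{lem:position}, the section $f_{C_i^{\mathrm{op}}}$ vanishes on $D_v$ exactly when $v$ is not a vertex of $C_i$. So the order of $g$ is zero at the common vertices, positive at the other vertices of $C_1$, and negative at the other vertices of $C_2$. It follows that $\sigma_{C_1}\cap\sigma_{C_2}$ is the face spanned by the common vertices. This proves the first assertion.

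The set $Y_0^P=\bigcup_{Q\supseteq P}Z_Q$ is the complement of the divisors $D_v$ for which $v$ is not a vertex of $P$. For $m\in\sigma_P^\vee$, the function $\chi^m$ is regular on $Y_0^P$. It is nowhere zero on $Z_P$ if $m\in\sigma_P^\perp$, and vanishes on $Z_P$ otherwise. So we get morphisms from the sets $Y_0^P$ to the affine toric varieties $U_{\sigma_P}$. They glue to a morphism $\iota\colon Y_0\to X_{\Sigma_0}$ with $\iota^{-1}(O(\sigma_P))=Z_P$ and $\iota^{-1}(U_{\sigma_P})=Y_0^P$.

Choose a chamber $C$ opposite to a chamber contained in $P$. By Lemma \ref{lem:position}(a), $Y_0^P\subseteq\Omega_C$. The functions $f_{C'}/f_C$ are units on $Z$ and are regular on $Y_0^P$. Up to scalars they are therefore of the form $\chi^m$ with $m\in\sigma_P^\vee$. These functions embed $\Omega_C$ in an affine space, so $Y_0^P\to U_{\sigma_P}$ is an immersion. Since $Y_0$ is complete, $\iota$ is a closed embedding.

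Finally, the toric divisor of the ray $u_v$ pulls back to $D_v$ with multiplicity one, by the definition of $u_v$. The $D_v$ have normal crossings, which gives transversality.
\end{proof}

The group $\Gamma$ acts on $T$ by automorphisms followed by translations, in a way that extends its action on $Z$. Its action on $N$ permutes the vectors $u_v$. The stabilizer of $\sigma_P$ is $P^F$, and it fixes $\sigma_P$ pointwise. We call a unimodular fan \emph{invariant} if it refines $\Sigma_0$ and is preserved by $\Gamma$.

Every fan $\Sigma$ supported on $|\Sigma_0|$ has an invariant refinement. To see this, identify each maximal cone of $\Sigma_0$ with $\mathbb R^n_{\ge0}$, using the types of its vertices. Then $\Sigma$ induces finitely many subdivisions of the orthant. Choose a common unimodular refinement of them and copy it into every maximal cone.

\begin{prop}\label{prop:strata}
Let $\Sigma$ be an invariant fan, let $\sigma\in\Sigma$, and put $Z_\sigma=Y_\Sigma\cap O(\sigma)$. Let $\sigma_P$ be the smallest cone of $\Sigma_0$ containing $\sigma$.
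\begin{enumerate}
\item[(a)] $Z_\sigma\cong Z_P\times T'$ for a torus $T'$.
\item[(b)] The stabilizer $\sV=\sU\cap P$ of $\sigma$ in $\sU$ acts essentially freely on $Z_\sigma$, and the quotient is a torus.
\item[(c)] The characters in $M(\sigma)$ span $(\mathcal O(Z_\sigma)^*/K^*)\otimes\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:fan} the fan $\Sigma_0$ is sch\"on, so $Z_\sigma$ is the preimage of $Z_P$ under $O(\sigma)\to O(\sigma_P)$. This map is a split surjection of tori. If $T'$ denotes its kernel, we obtain (a).

The group $\sV$ fixes $\sigma_P$ pointwise, so its action commutes with that of $T'$. An element of $\sV$ that acts trivially on $Z_P$ therefore acts on $Z_\sigma$ through a morphism $Z_P\to T'$. The group of such morphisms has no $p$-torsion, and $\sV$ is a $p$-group. So such an element acts trivially on $Z_\sigma$. By Lemma \ref{lem:position}(c), the action on $Z_\sigma$ is essentially free, and $Z_\sigma/\sV$ is a $T'$-torsor over the torus $Z_P/\sV$. A torus has trivial Picard group, so this torsor is trivial. This proves (b).

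A unit on $Z_P\times T'$ is the product of a unit on $Z_P$ and a character of $T'$. So it suffices to prove (c) for $\sigma=\sigma_P$. After conjugating we may assume that $P\supseteq B$. Let $J$ be the type of $P$, and put
\[
E=(\mathcal O(Z_P)^*/K^*)\otimes\Q.
\]
Taking divisors on $\overline{Z_P}$ embeds $E$ in a sum of permutation modules $\Q[P^F/Q^F]$, where the $Q\subset P$ are rational parabolic subgroups. Each $Q^F$ contains a Sylow $p$-subgroup of $P^F$. Hence every irreducible summand of $E$ contains a nonzero $\sV$-invariant vector, and $E^{\sV}$ generates $E$ as a $P^F$-module.

Taking norms shows that $E^{\sV}$ is spanned by units on $Z_P/\sV$. By Lemma \ref{lem:chart}, this quotient is the torus with coordinates $a_j$ for $j\in J$. These functions are characters in $M(\sigma_P)$, up to scalars. So the span of $M(\sigma_P)$ in $E$ contains $E^{\sV}$. It is also stable under $P^F$, and therefore equals $E$.
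\end{proof}

\subsection{Intersection theory on $Y_\Sigma$}

For an invariant fan $\Sigma$, Proposition \ref{prop:strata} shows that Lemma \ref{lem:strat} applies to the action of $\sU$ on $Y_\Sigma$. By transversality, $\iota^*[V(\sigma)]=[\overline{Z_\sigma}]$. For $m\in M(\tau)$, transversality also gives
\begin{equation}\label{eq:div}
\divv\bigl(\chi^m|_{\overline{Z_\tau}}\bigr)=\sum_{\sigma\supset\tau}\langle m,u_{\sigma,\tau}\rangle[\overline{Z_\sigma}],
\end{equation}
where $\sigma$ runs over the cones of dimension $\dim\tau+1$.

\begin{prop}\label{prop:duality}
The composite $\cI\circ\iota^*$ is bijective for every unimodular fan $\Sigma$ supported on $|\Sigma_0|$.
\end{prop}

\begin{proof}
In degree $k$, the composite is a map from $A^k(X_\Sigma)$ to the dual of $A^{n-k}(X_\Sigma)$. These spaces are finite-dimensional, so it suffices to prove injectivity for all $k$.

First let $\Sigma$ be invariant. Then $A^k(X_\Sigma)$ is a quotient of a sum of permutation modules $\Q[\Gamma/P^F]$. Every nonzero submodule of it therefore contains a nonzero $\sU$-invariant vector. The kernel of $\cI\circ\iota^*$ is a submodule. So it suffices to show that a $\sU$-invariant element $\xi$ of this kernel is zero.

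By averaging, write $\xi=\sum c_\sigma[V(\sigma)]$ with $\sU$-invariant coefficients. The class $\iota^*\xi=\sum c_\sigma[\overline{Z_\sigma}]$ has degree zero on every stratum. It vanishes by Lemma \ref{lem:strat}(c). By Lemma \ref{lem:strat}(b) and Proposition \ref{prop:strata}(c), the cycle $\sum c_\sigma[\overline{Z_\sigma}]$ is a linear combination of the cycles \eqref{eq:div}. The varieties $\overline{Z_\sigma}$ are irreducible and distinct. Hence $\sum c_\sigma[V(\sigma)]$ is the same combination of the relations \eqref{eq:rel}, and $\xi=0$.

Now let $\Sigma$ be arbitrary, and let $\pi\colon X_{\Sigma'}\to X_\Sigma$ be given by an invariant refinement. Suppose that $\cI(\iota^*\xi)=0$. For $\eta\in A^*(X_{\Sigma'})$, the projection formula and \eqref{eq:basechange} give
\[
\deg\iota'^*(\pi^*\xi\cdot\eta)=\deg\iota^*(\xi\cdot\pi_*\eta)=0.
\]
By the first case $\pi^*\xi=0$. Hence $\xi=\pi_*\pi^*\xi=0$.
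\end{proof}

It remains to decide when $\iota^*$ is surjective. Call a smooth irreducible variety $S$ \emph{Chow trivial} if $A^*(W)\to A^*(W\times S)$ is surjective for every smooth variety $W$. Open subsets of affine spaces are Chow trivial. So are products of Chow trivial varieties, and line bundles over them.

\begin{lem}\label{lem:injective}
Let $\varphi\colon S\to S'$ be an injective morphism of smooth irreducible varieties of the same dimension. If $S'$ is Chow trivial, then so is $S$.
\end{lem}

\begin{proof}
The morphism $\psi=\mathrm{id}_W\times\varphi$ is a quasi-finite morphism between smooth varieties of the same dimension, so it is flat. Let $V\subseteq W\times S$ be an irreducible subvariety, and let $V'$ be the closure of its image. By flatness, every component of $\psi^{-1}(V')$ dominates $V'$. By injectivity, $V$ is the only component. So $\psi^*[V']$ is a positive multiple of $[V]$, and $\psi^*$ is surjective on rational Chow groups.
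\end{proof}

We now describe a Coxeter variety of type ${}^2D_{n+1}$. Let $(V,Q)$ be the extension to $K$ of a nondegenerate non-split quadratic space of dimension $2n+2$ over $\Fq$. Write $b$ for its bilinear form, and $F$ for the $q$-th power map on coordinates in a rational basis. The maximal totally singular subspaces form two families $\mathcal G^+$ and $\mathcal G^-$, which $F$ interchanges. Following Ogus \cite{Og79}, put
\[
R_n=\{\Lambda\in\mathcal G^+\mid\dim(\Lambda\cap F\Lambda)=n\},\qquad
Z_n=\{\Lambda\in R_n\mid\Lambda\cap V^F=0\}.
\]
For $\Lambda\in Z_n$, define $\Lambda_{n+1}=\Lambda$ and $\Lambda_i=\Lambda_{i+1}\cap F\Lambda_{i+1}$. A nonzero $F$-stable subspace contains a nonzero rational vector. By descending induction, $\Lambda_i$ and $F\Lambda_i$ are therefore distinct hyperplanes of $F\Lambda_{i+1}$ for $1\le i\le n$, and $\dim\Lambda_i=i$.

Thus $(\Lambda_1,\dots,\Lambda_{n-1};\Lambda,F\Lambda)$ is a point of the flag variety of $\mathrm{Spin}(V)$. Its image under $F$ is $(F\Lambda_1,\dots,F\Lambda_{n-1};F^2\Lambda,F\Lambda)$. One passes from the first flag to the second by changing $\Lambda,\Lambda_{n-1},\dots,\Lambda_1$, in this order. So their relative position is the Coxeter element $s_+s_{n-1}\cdots s_1$, where $s_+$ is the reflection belonging to $\mathcal G^+$.

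Conversely, let $(\Lambda_1,\dots,\Lambda_{n-1};\Lambda^+,\Lambda^-)$ be in this position to its image, and put $\Lambda_n=\Lambda^+\cap\Lambda^-$. Then $\Lambda^-=F\Lambda^+$. Moreover $\Lambda_i\ne F\Lambda_i$ for $i\le n$, and $\Lambda_i\subset F\Lambda_{i+1}$ for $i<n$. So the flag arises from $\Lambda^+$ by the construction above. A rational vector of $\Lambda^+$ lies in $\Lambda_1\cap F\Lambda_1=0$. This identifies $Z_n$ with a Coxeter variety of type ${}^2D_{n+1}$ for $n\geq1$. Here ${}^2D_2$ denotes two copies of $A_1$ that are interchanged by $F$. The variety $Z_0$ is a point.

The projection used in the next proof is familiar from the theory of supersingular K3 crystals; see \cite{Og79,BL}.

\begin{prop}\label{prop:tower}
The variety $Z_n$ is Chow trivial.
\end{prop}

\begin{proof}
We use induction on $n$, and assume $n\geq1$. Choose rational singular vectors $v,v'$ with $b(v,v')=1$. Let $V'$ be their orthogonal complement, which is again non-split. A maximal totally singular subspace not containing $v$ has the form
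\[
\Lambda=K\bigl(v'+z-Q(z)v\bigr)+\{y-b(z,y)v\mid y\in\Lambda'\}.
\]
Here $\Lambda'\subset V'$ is maximal totally singular, and the pair consisting of $\Lambda'$ and $z\in V'/\Lambda'$ is uniquely determined. We label the families in $V'$ so that $\Lambda$ and $\Lambda'$ have the same sign. The subspace $F\Lambda$ corresponds to the pair $(F\Lambda',Fz)$.

The space $\Lambda\cap F\Lambda\cap v^\perp$ is isomorphic to $\{y\in\Lambda'\cap F\Lambda'\mid b(z-Fz,y)=0\}$. The space $\Lambda\cap F\Lambda$ contains a vector outside $v^\perp$ exactly when
\[
z-Fz\in\Lambda'+F\Lambda'=(\Lambda'\cap F\Lambda')^\perp.
\]
Since $\Lambda'\ne F\Lambda'$, we conclude that $\Lambda\in R_n$ if and only if
\begin{equation}\label{eq:tower}
\Lambda'\in R_{n-1}\qquad\text{and}\qquad z-Fz\perp\Lambda'\cap F\Lambda'.
\end{equation}
Assume \eqref{eq:tower}. A rational vector $y\in\Lambda'$ satisfies $b(z,y)^q=b(Fz,y)=b(z,y)$, so it lifts to a rational vector of $\Lambda\cap v^\perp$. There is a rational vector in $\Lambda\setminus v^\perp$ exactly when $z\in V'^F+\Lambda'$. Hence $\Lambda\in Z_n$ if and only if $\Lambda'\in Z_{n-1}$ and $z\notin V'^F+\Lambda'$.

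Fix $\Lambda'\in Z_{n-1}$, and let $y_0$ span the line $\Lambda'_1$. Put $y_i=F^{-i}y_0$. For $2\le j\le n$ we have $\Lambda'_j=\Lambda'_{j-1}+F^{-1}\Lambda'_{j-1}$, so $y_0,\dots,y_{j-1}$ is a basis of $\Lambda'_j$. In particular, the numbers $t_i=b(z,y_i)$ for $0\le i<n$ are coordinates on $V'/\Lambda'$. In these coordinates the second condition of \eqref{eq:tower} reads
\[
t_i=t_{i+1}^q\qquad(0\le i\le n-2).
\]
So $z$ is determined by $t_0$. Therefore $\Lambda\mapsto\bigl(\Lambda',\,b(z,\cdot)|_{\Lambda'_1}\bigr)$ is an injective morphism from $Z_n$ to the total space of a line bundle over $Z_{n-1}$. Lemma \ref{lem:injective} completes the induction.
\end{proof}

The next proposition rules out the remaining types.

\begin{prop}\label{prop:converse}
Let $G$ be absolutely almost simple, and let $K$ have infinite transcendence degree over $\Fq$. If $A^k(Z)=0$ for all $k>0$, then $G$ has type $A_n$ or ${}^2D_{n+1}$.
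\end{prop}

\begin{proof}
Let $P\supseteq B$ be a rational parabolic subgroup of type $J$, with standard Levi subgroup $L$. The projection $U^-\to U^-\cap L$, $u\mapsto\bar u$, is a homomorphism that commutes with $F$. It fixes $x_j$ for $j\in J$ and kills the other $x_i$. By Lemma \ref{lem:chart}, applied to $G$ and to $L$, we get a morphism
\[
Z\to Z_P\times\Gm^{I\setminus J},\qquad u\mapsto\bigl(\bar u,(a_i)_{i\notin J}\bigr).
\]
It is a morphism between connected finite \'etale covers of $\Gm^n$, so it is finite and surjective. Push-forward along it is surjective on rational Chow groups. Thus $A^k(Z_P)=0$ for $k>0$. By conjugation this holds for every rational parabolic subgroup $P$.

It follows that the Chow groups of each $\overline{Z_P}$ are spanned by closures of strata. We now use a theorem of Kimura \cite{Ki09}, see also \cite{Vi10}: if a smooth projective variety has finite-dimensional rational Chow groups over a universal domain, then its motive is a sum of Lefschetz motives. So the $\ell$-adic cohomology of $\overline{Z_P}$ is also spanned by closures of strata. These are defined over $\mathbb F_{q^\delta}$. Hence the eigenvalues of $F^\delta$ on this cohomology belong to $\{1,q^\delta,\dots,q^{n\delta}\}$. By the long exact sequences of the stratification, the same holds for $H^*_c(Z)$. Now (C4) gives $h_0\le n+1$. In the table this happens only for $A_n$ and ${}^2D_{n+1}$, up to the coincidences of types in low rank.
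\end{proof}

We can now put the results together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:fan} and Section \ref{sub:schoen}. The weights are $1$ because $Z_C$ is a single point for each chamber $C$.

The first assertion of (ii) is Proposition \ref{prop:duality}. For $\Sigma_0$, the image of $\iota^*$ is spanned by the classes $[\overline{Z_P}]$. Each of them is fixed by a Borel subgroup of $\Gamma$, so the image lies in the principal series part. On the other hand, the image is a submodule, and it contains $A^*(Y_0)^{\sU}$ by Lemma \ref{lem:strat}(a). It therefore contains the principal series part.

By (ii), the two maps in \eqref{eq:maps} are isomorphisms exactly when $\iota^*$ is surjective. Suppose that $G$ has type $A_n$ or ${}^2D_{n+1}$. An $F$-stable subdiagram of its Dynkin diagram is a disjoint union of diagrams of types $A_m$ and ${}^2D_{m+1}$ with $m\ge1$. So every $Z_P$ is a product of Coxeter varieties of these types. One Coxeter variety of type $A_m$ is an open subset of $\mathbb A^m$, and one of type ${}^2D_{m+1}$ is $Z_m$. By Proposition \ref{prop:tower}, (C3) and Lemma \ref{lem:injective}, every $Z_P$ is Chow trivial.

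For an invariant fan, Proposition \ref{prop:strata}(a) now shows that all strata $Z_\sigma$ are Chow trivial. Their closures span the Chow groups, so $\iota^*$ is surjective. For an arbitrary $\Sigma$, choose an invariant refinement $\Sigma'$. Push-forward from $Y_{\Sigma'}$ to $Y_\Sigma$ is surjective. By \eqref{eq:basechange}, $\iota^*$ is surjective for $\Sigma$ as well.

Conversely, if $\iota^*$ is surjective for one fan, then $A^k(Z)=0$ for $k>0$. Proposition \ref{prop:converse} then gives the last assertion of (iii).
\end{proof}

The lifting theorem and the limit formula of \cite{Gr15} carry over to buildings. We give $M^*(\Sigma)$ the ring structure of $A^*(X_\Sigma)$, by means of the bijection $\cI\circ\iota^*$. The next corollary shows that this product is determined by the usual tropical intersection product in $N_{\mathbb R}$.

\begin{cor}\label{cor:product}
Let $Z$ be any Coxeter variety, and let $\Sigma$ be a unimodular fan supported on $\Trop(Z)$.
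\begin{enumerate}
\item[(a)] If $\Delta$ is a complete unimodular fan containing $\Sigma$, then $c\mapsto c\cdot\Trop(Z)$ is a surjective ring homomorphism $M^*(\Delta)\to M^*(\Sigma)$.
\item[(b)] Refinement of Minkowski weights is a ring homomorphism. The rational tropical fan cycles in $\Trop(Z)$ therefore form a ring. In types $A_n$ and ${}^2D_{n+1}$, this ring is $\varinjlim_\Sigma A^*(Y_\Sigma)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite{FS97,Ka12}, the ring $M^*(\Delta)$ with its tropical product is $A^*(X_\Delta)$. Under this identification $\Trop(Z)$ is the class of $Y_\Sigma$. The weight of $c\cdot\Trop(Z)$ on a cone $\sigma$ is thus $\deg(c\cdot[Y_\Sigma]\cdot[V(\sigma)])$. So the map in (a) is the restriction $A^*(X_\Delta)\to A^*(X_\Sigma)$, followed by $\cI\circ\iota^*$. Restriction to an open subset is a surjective ring homomorphism, which proves (a).

Let $\pi\colon X_{\Sigma'}\to X_\Sigma$ be given by a unimodular refinement. Then $\pi_*[V(\sigma')]=[V(\sigma)]$ if $\sigma'$ lies in a cone $\sigma\in\Sigma$ of the same dimension, and $\pi_*[V(\sigma')]=0$ otherwise. By \eqref{eq:basechange} and the projection formula, $\cI\circ\iota^*$ turns $\pi^*$ into refinement of weights. Together with Theorem \ref{thm:main}(iii), this proves (b).
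\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generaltype}]
Take $Z=Z_n$, for a power $q\ge4$ of the characteristic. By Theorem \ref{thm:main}, the maps \eqref{eq:maps} are ring isomorphisms. Every $Y_\Sigma$ is birational to the component of $R_n$ that contains $Z_n$. It therefore suffices to show that $R_n$ is smooth with ample canonical class.

Consider the incidence variety
\[
\mathcal H=\{(\Lambda,\Lambda^-)\in\mathcal G^+\times\mathcal G^-\mid\dim(\Lambda\cap\Lambda^-)=n\}.
\]
It is the bundle of hyperplanes in the tautological bundle of $\mathcal G^-$. The variety $R_n$ is its intersection with the graph of $F\colon\mathcal G^+\to\mathcal G^-$. The differential of $F$ is zero, so the intersection is transverse. Hence $R_n$ is smooth and projective, and its tangent bundle is the restriction of the relative tangent bundle of $\mathcal H\to\mathcal G^-$. With $\Lambda_n=\Lambda\cap F\Lambda$, this bundle is
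\[
\Hom(\Lambda_n,F\Lambda/\Lambda_n).
\]
Let $h=-c_1(\Lambda)$ be the ample Pl\"ucker class. Then $c_1(F\Lambda)=-qh$. The form $b$ makes the line bundles $\Lambda/\Lambda_n$ and $F\Lambda/\Lambda_n$ dual to each other. This gives
\[
c_1(\Lambda_n)=-\frac{q+1}2\,h,\qquad c_1(F\Lambda/\Lambda_n)=-\frac{q-1}2\,h.
\]
The canonical class of $R_n$ is therefore
\[
c_1(\Lambda_n)-n\,c_1(F\Lambda/\Lambda_n)=\frac{(n-1)q-(n+1)}2\,h,
\]
which is ample for $n\ge2$ and $q\ge4$.
\end{proof}

\begin{rem}\label{rem:hermitian}
For $n=2$, the variety $R_2$ is the Hermitian surface $x_0^{q+1}+\dots+x_3^{q+1}=0$ in $\mathbb P^3$, and $Z_2$ is the complement of its $(q+1)(q^3+1)$ lines. The tropicalization is the cone over the incidence graph of a generalized quadrangle.

For $q=3$ the surface is a supersingular K3 surface, whose Picard lattice has discriminant $-9$. So the Picard lattice of its blow-up $Y_0$ is not unimodular. The boundary curves span this lattice rationally. Hence the dual lattice embeds in the integral Minkowski weights, and the integral version of $\cI$ factors through this embedding. It follows that the integral version of $\cI$ is not surjective.
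\end{rem}

We end with the corresponding statement for the cohomology of $Z$. Let $\OS^k$ be the quotient of $\bigwedge^kM\otimes\Q_\ell$ by the forms that vanish on the span of every cone of $\Sigma_0$. For a matroid fan, this construction gives the projective Orlik--Solomon algebra \cite{Zh13}.

\begin{cor}
Restriction from $T$ identifies $\OS^*$ with the principal series part of $H^*(Z,\Q_\ell)$, up to Tate twists. In types $A_n$ and ${}^2D_{n+1}$, this is the whole cohomology ring.
\end{cor}

\begin{proof}
The Leray spectral sequence of $Z\subset Y_0$ has terms
\[
E_2^{i,j}=\bigoplus_{\dim\sigma_P=j}H^i(\overline{Z_P},\Q_\ell)(-j),
\]
which are pure of weight $i+2j$. So the kernel of the residue map $H^k(Z)\to E_2^{0,k}$ has weights less than $2k$. The image $E^k$ of $H^k(T)=\bigwedge^kM\otimes\Q_\ell(-k)$ in $H^k(Z)$ is pure of weight $2k$. It therefore embeds in $E_2^{0,k}$. The residue of a form at $P$ is its value on the generators of $\sigma_P$. Hence $E^k\cong\OS^k(-k)$.

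The term $E_2^{0,k}$ is a sum of modules $\Q_\ell[\Gamma/P^F]$, so $E^k$ lies in the principal series part. By Lemma \ref{lem:chart}, the submodule $E^k$ contains $H^k(Z)^{\sU}=H^k(\Gm^n)$. So it equals the principal series part.

In types $A_n$ and ${}^2D_{n+1}$, the strata of $\overline{Z_P}\times\overline{Z_P}$ are Chow trivial. The class of the diagonal is then a combination of products of closures of strata, so these closures span $H^*(\overline{Z_P})$. Thus every term $E_2^{i,j}$ equals its principal series part, and so does $H^*(Z)$.
\end{proof}

\end{document}
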